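\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mb}{\mathbb}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Standing Hypothesis}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\begin{document}

\title[Generic noncommutative surfaces by interpolation]
{Generic Noncommutative Surfaces by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Rogalski's theorem that a generic
codimension-one space of linear forms in a generic twist of a polynomial ring
generates an algebra $R$ which is noetherian but not strongly noetherian. The
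noetherian property follows from Lagrange interpolation and the Hilbert basis
theorem. For the other half we write down a principal ideal domain $B$ and a
left ideal of $R\otimes_k B$ which needs a new generator in every positive
degree. The proof applies in every characteristic and every dimension covered
by the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $A$ over a field $k$ is \emph{strongly noetherian} if $A\otimes_k B$
is noetherian whenever $B$ is a commutative noetherian $k$-algebra. Much of
noncommutative projective geometry depends on this condition, which yields
generic flatness \cite{ASZ} and projective parameter schemes for point modules
\cite{AZ}. Artin, Small and Zhang asked whether it is automatic for finitely
generated graded noetherian algebras. Rogalski \cite{Ro}, building on work of
Jordan \cite{Jo}, showed that it is not. The purpose of this paper is to prove
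his theorem by a short direct argument.

Throughout, $k$ is an algebraically closed field, $t\geq 2$, and
$U=k[x_0,\dots,x_t]$ has its usual grading.

\begin{definition}\label{def R}
Let $\phi$ be a graded automorphism of $U$, inducing
$\varphi\in\aut\mb{P}^t$. The \emph{Zhang twist} $S$ is the graded vector space
$U$ with the product $f\star g=\phi^n(f)g$ for $g\in U_n$ (see \cite{Zh}). For a
point $c\in\mb{P}^t$, let $R=R(\varphi,c)$ be the subalgebra of $S$ generated by
the linear forms which vanish at $c$.
\end{definition}

Every codimension-one subspace of $S_1$ arises from a point $c$ in this way,
and $R$ is by construction connected graded and finitely generated in degree
one. An infinite set of points of $\mb{P}^t$ is \emph{critically dense} if each
nonzero form vanishes at only finitely many of them.

\begin{theorem}[Rogalski]\label{main}
Suppose that the orbit $\{\varphi^i(c)\}_{i\in\mb{Z}}$ is critically dense, as
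it is for generic $\varphi$ and $c$ (Proposition~\ref{generic}). Then:
\begin{enumerate}
\item (Theorem~\ref{noeth}) $R$ is left and right noetherian.
\item (Theorem~\ref{not strong}) $R$ is not strongly noetherian. In fact, there
is a commutative $k$-algebra $B$, which is a principal ideal domain, such that
$R\otimes_k B$ is neither left nor right noetherian.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.2]{Ro}. For a concrete instance, let
$\phi(x_0)=x_0$ and $\phi(x_i)=p_ix_i$, where $p_1,\dots,p_t$ are algebraically
independent over the prime field, and let $R$ be generated by
$x_1-x_0,\dots,x_t-x_0$. We also recover the converse to part (1). We do not
treat the further results of \cite{Ro} on the $\chi$ conditions, maximal orders
and cohomological dimension.

We know of two earlier routes to Theorem~\ref{main}. In \cite{Ro}, the graded
pieces of $R$ are computed from the regularity bounds of Conca and Herzog
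\cite{CH}. The module $S/R$ is then decomposed into point modules, and the
noetherian property descends from $S$ through filtrations of the modules
$(SI\cap R)/I$. Part (2), with $B$ a unique factorization domain, rests on the
theorem of \cite{ASZ} that certain infinite affine blowups are noetherian. A
second proof that $R$ is not strongly noetherian classifies its point modules
and appeals to \cite{AZ}. The other route, due to Keeler, Rogalski and Stafford
\cite{KRS} and extended in \cite{RS}, applies to general projective varieties.
It shows that a sheaf of bimodule algebras is noetherian, proves an ampleness
theorem, and passes to global sections by a theorem of Van den Bergh
\cite{VdB}. The strong noetherian property is then ruled out by the generic
flatness theorem of \cite{ASZ}.

The proof below is confined to $\mb{P}^t$, and uses none of these results. Its
main tool is Lemma~\ref{key}: if a form $\sum h_jf_j$ of large enough degree
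vanishes on a finite set containing no zero of $f_1$, then the coefficients
$h_j$ can be made to vanish there too. One application of this lemma computes
$R_n$. A second reduces the finite generation of a left ideal to the fact that
a bounded nondecreasing sequence of integers is eventually constant. Part (2)
needs only the product rule for a derivative.

Several ideas are borrowed. Lemma~\ref{key} is a version, with control on
degrees, of the equality $I\cap J=IJ$ for comaximal ideals. That equality is
used for ideal sheaves in \cite[\S3]{KRS} and \cite[\S2]{RS}, where one also
moves past the last zero of an ideal on the orbit before applying a chain
condition. Testing the strong noetherian property on a ring in which infinitely
many points have been blown up is an idea of \cite{ASZ}. Our ring $B$ is
obtained from the classical Kronecker function ring construction
\cite[\S32]{Gi}, and we claim no novelty for the existence of such a ring. The
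elements $h$ in the proof of Theorem~\ref{not strong} are modelled on those in
\cite[\S7]{Ro}. Finally, the statements in \S\ref{algebras} about $R$ itself and
the determinant argument in \S\ref{density} come from \cite{Ro}; we include
proofs so that the paper is self-contained.

\section{The algebras $R(\varphi,c)$}\label{algebras}

Juxtaposition always denotes the \emph{commutative} product, and a product of
subspaces is the span of the products of their elements. We fix a coordinate
vector for each point $p\in\mb{P}^t$, so that $f(p)\in k$ is defined for every
form $f$. Put $c_i=\varphi^{-i}(c)$, and let $V_i\subseteq U_1$ be the space of
linear forms vanishing at $c_i$. Then $V_i=\phi^i(V_0)$, and so
\[
R_1\star g=V_n\,g\quad(g\in U_n),\qquad R_n=V_{n-1}\cdots V_1V_0 .
\]
Thus a graded left ideal of $R$ is a sequence of subspaces $I_n\subseteq R_n$
with $V_nI_n\subseteq I_{n+1}$. It is finitely generated if and only if
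$V_nI_n=I_{n+1}$ for all $n\gg0$.

To pass from left to right, consider the linear map $\tau$ which acts on $U_n$
as $\phi^{-n}$. For $f\in U_m$ and $g\in U_n$ we have
$\tau(f\star g)=\phi^{-m}(\tau(g))\,\tau(f)$. Hence $\tau$ is an
anti-isomorphism from $S$ to the twist of $U$ by $\phi^{-1}$. As
$\tau(V_0)=V_{-1}$, it gives
\begin{equation}\label{op}
R(\varphi,c)^{op}\cong R(\varphi^{-1},c_{-1}).
\end{equation}
For the algebra on the right, the points $c_{-1},c_{-2},\dots$ play the role of
$c_0,c_1,\dots$.

\begin{hypothesis}
Until \S\ref{density}, the points $c_i$, $i\in\mb{Z}$, are distinct.
\end{hypothesis}

Since $k$ is infinite, there is a linear form vanishing at any given point and
at none of finitely many other given points. This yields \emph{Lagrange
interpolation}: if $Z\subseteq\mb{P}^t$ is finite and nonempty and
$m\geq|Z|-1$, then the evaluation map $U_m\to k^Z$ is surjective. Indeed, for
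each $p\in Z$ a suitable product of $m$ linear forms vanishes on
$Z\setminus\{p\}$ but not at $p$.

\begin{lemma}\label{key}
Let $f_1,\dots,f_r$ be nonzero forms of degrees $d_1,\dots,d_r\leq d$, and let
$Z\subseteq\mb{P}^t$ be a finite set containing no zero of $f_1$. Let
$g\in(f_1,\dots,f_r)$ be a form of degree $n\geq|Z|+2d-1$ which vanishes on $Z$.
Then $g=\sum_j h_jf_j$ for some forms $h_j\in U_{n-d_j}$ which all vanish on
$Z$.
\end{lemma}

\begin{proof}
Write $g=\sum_j g_jf_j$ with $g_j\in U_{n-d_j}$. We may assume that
$Z\neq\emptyset$. For $j\geq2$ we have $n-d_j-d_1\geq|Z|-1$, so interpolation
gives $u_j\in U_{n-d_j-d_1}$ such that $h_j=g_j-u_jf_1$ vanishes on $Z$. Put
$h_1=g_1+\sum_{j\geq2}u_jf_j$. Then $g=\sum_jh_jf_j$. Evaluating this equation
on $Z$ shows that $h_1f_1$, and hence $h_1$, vanishes on $Z$.
\end{proof}

\begin{proposition}\label{pieces}
For all $m\leq n$,
\[
V_{n-1}\cdots V_m=\{g\in U_{n-m}\mid g(c_i)=0\text{ for }m\leq i<n\}.
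\]
In particular, $R_n$ consists of the forms of degree $n$ vanishing at
$c_0,\dots,c_{n-1}$.
\end{proposition}

\begin{proof}
The inclusion $\subseteq$ is clear. We prove the other by induction on $n$,
both sides being $k$ when $n=m$. Let $g\in U_{n+1-m}$ vanish at
$c_m,\dots,c_n$. Choose a basis $f_1,\dots,f_t$ of $V_n$ such that $f_1$ has no
zero in $Z=\{c_m,\dots,c_{n-1}\}$. The $f_j$ generate the ideal of $c_n$, and
$\deg g=|Z|+1$. So Lemma~\ref{key}, with $d=1$, gives $g=\sum h_jf_j$ with each
$h_j\in U_{n-m}$ vanishing on $Z$. By induction
$h_j\in V_{n-1}\cdots V_m$, and therefore $g\in V_n\cdots V_m$.
\end{proof}

\section{The noetherian property for $R$}

Recall that an $\mb{N}$-graded ring is left noetherian once its graded left
ideals are finitely generated, as one sees by taking leading terms.

\begin{theorem}\label{noeth}
The algebra $R$ is left noetherian if and only if $\{c_i\}_{i\geq0}$ is
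critically dense, and right noetherian if and only if $\{c_i\}_{i<0}$ is
critically dense.
\end{theorem}

\begin{proof}
By \eqref{op} it suffices to treat the left side. Suppose that
$\{c_i\}_{i\geq0}$ is critically dense, and let $I$ be a nonzero graded left
ideal of $R$. By the Hilbert basis theorem, the ideal of $U$ generated by $I$
is generated by finitely many nonzero forms $f_1,\dots,f_r\in I$, say of
degrees $d_j\leq d$. Choose $N\geq2d$ such that $f_1(c_i)\neq0$ for all
$i\geq N$. For $n\geq N$ set
\[
E_n=\Big\{(h_j)\in\bigoplus_{j=1}^rU_{n-d_j}\ \Big|\
\sum_jh_jf_j\in I_n,\ \ h_j(c_i)=0\text{ for all $j$ and }N\leq i<n\Big\}.
\]
Every element of $I_n$ vanishes on $Z=\{c_N,\dots,c_{n-1}\}$, and
$n=|Z|+N\geq|Z|+2d$. By Lemma~\ref{key}, the map
\[
\sigma_n:E_n\to I_n,\qquad (h_j)\mapsto\sum_jh_jf_j,
\]
is therefore surjective. Let $\varepsilon_n:E_n\to k^{rN}$ record the values
$h_j(c_i)$ for $1\leq j\leq r$ and $0\leq i<N$. If
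$(h_j)\in\ker\varepsilon_{n+1}$, then each $h_j$ vanishes at all of
$c_0,\dots,c_n$, so $h_j\in V_n\cdots V_{d_j}$ by Proposition~\ref{pieces}.
Since $V_{n-1}\cdots V_{d_j}f_j\subseteq I_n$, we get
\begin{equation}\label{kernel}
\sigma_{n+1}(\ker\varepsilon_{n+1})\subseteq V_nI_n .
\end{equation}

Now choose $\ell_n\in V_n$ vanishing at none of $c_0,\dots,c_{N-1}$. Then
$\ell_nE_n\subseteq E_{n+1}$, and multiplication by $\ell_n$ rescales each of the
$rN$ recorded values by a nonzero constant. Hence
\[
\dim\varepsilon_n(E_n)=\dim\varepsilon_{n+1}(\ell_nE_n)
\leq\dim\varepsilon_{n+1}(E_{n+1})\leq rN .
\]
These dimensions are eventually constant, so for $n\gg0$ we have
$E_{n+1}=\ell_nE_n+\ker\varepsilon_{n+1}$. Applying $\sigma_{n+1}$ and using
\eqref{kernel} gives $I_{n+1}\subseteq V_nI_n$. Thus $I$ is finitely generated.

Conversely, suppose that a nonzero form $f$ of degree $d$ vanishes at
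infinitely many $c_i$ with $i\geq0$, and let $I=R\cap fU$. There are infinitely
many $n$ such that $f$ vanishes at $c_n$ and at no fewer than $d$ of the points
$c_0,\dots,c_n$. For such an $n$, interpolation gives $h\in U_{n+1-d}$ which is
nonzero at $c_n$ and vanishes at each of $c_0,\dots,c_n$ where $f$ does not.
Then $fh\in I_{n+1}$ by Proposition~\ref{pieces}. On the other hand, every
element of $V_nI_n$ is $f$ times a form vanishing at $c_n$. So
$fh\notin V_nI_n$, and $I$ is not finitely generated.
\end{proof}

\section{Extending the base ring}

In this section we assume that $\{c_i\}_{i\in\mb{Z}}$ is critically dense. Let
$z$ be a new indeterminate, and let $K$ be the fraction field of $U[z]$. For
$0\neq a\in U[z]$, let $v_i(a)$ be the largest $e$ such that
$a\in V_i^{\,e}\,U[z]$. If we choose linear coordinates in which
$x_1,\dots,x_t$ span $V_i$, then $v_i(a)$ is the least total degree in
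$x_1,\dots,x_t$ of a monomial occurring in $a$. So $v_i$ extends to a valuation
$K^\times\to\mb{Z}$, and we put $v_i(0)=\infty$. Define
\[
B=\{a\in K\mid v_i(a)\geq0\text{ for all }i\in\mb{Z}\}.
\]
This is a subring of $K$ containing $U[z]$.

If $0\neq a,b\in U[z]$ and $m>\deg_za$, then $a$ and $z^mb$ have no monomial in
common, in any linear coordinates on $U$. Therefore
\begin{equation}\label{min}
v_i(a+z^mb)=\min\{v_i(a),v_i(b)\}\quad\text{for all }i.
\end{equation}
By clearing denominators, \eqref{min} also holds for any $a,b\in K^\times$ once
$m$ is large enough.

\begin{lemma}\label{pid}
$B$ is a principal ideal domain.
\end{lemma}

\begin{proof}
Let $0\neq a\in U[z]$. If $v_i(a)>0$, then every homogeneous component of every
coefficient of $a$ vanishes at $c_i$. By critical density this happens for only
finitely many $i$. It follows that $\|a\|=\sum_iv_i(a)$ is a nonnegative
integer for each nonzero $a\in B$.

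In a nonzero ideal $J$ of $B$, choose $a\neq0$ with $\|a\|$ minimal. Given
$0\neq b\in J$, take $m$ as in \eqref{min}. Since $a+z^mb$ is a nonzero element
of $J$, minimality forces $v_i(b)\geq v_i(a)$ for all $i$. Thus $b/a\in B$, and
$J=aB$.
\end{proof}

\begin{theorem}\label{not strong}
The ring $R\otimes_kB$ is neither left nor right noetherian.
\end{theorem}

\begin{proof}
The ring $B$ depends only on the orbit of $c$, so by \eqref{op} we need only
consider the left side. We work inside the commutative ring $U\otimes_kB$,
graded by the first factor, and we regard $V_n$ as $V_n\otimes1$. Since
$U\subseteq B$, there is a $B$-algebra homomorphism
\[
\mu:U\otimes_kB\to B,\qquad u\otimes b\mapsto ub .
\]
The $B$-modules $I_n=(R_n\otimes_kB)\cap\ker\mu$ satisfy
$V_nI_n\subseteq I_{n+1}$, so $I=\bigoplus_nI_n$ is a graded left ideal of
$R\otimes_kB$. If it were finitely generated, we would have $V_nI_n=I_{n+1}$ for
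$n\gg0$. We show that this equality fails for every $n\geq0$.

Fix $n$, and choose coordinates in which $x_1,\dots,x_t$ span $V_n$. Let
$\partial$ be the derivation $(\partial/\partial x_1)\otimes1$ of $U\otimes_kB$.
For $\ell\in V_n$ and $g\in I_n$, the product rule and $\mu(g)=0$ give
$\mu(\partial(\ell g))=\ell\,\mu(\partial g)\in\ell B$. Hence
\begin{equation}\label{test}
v_n(\mu(\partial h))\geq1\quad\text{for all }h\in V_nI_n .
\end{equation}

Choose $\theta\in R_n$ with $\theta(c_n)\neq0$, for example a product of
suitable elements of $V_0,\dots,V_{n-1}$. As $t\geq2$, both $x_1$ and $x_2$ lie
in $V_n$. Put $q=x_1+zx_2$. By \eqref{min}, the fractions $x_1/q$ and $x_2/q$
lie in $B$, and $v_n(q)=1$. So we may form
\[
h=\theta x_1\otimes\frac{x_2}{q}-\theta x_2\otimes\frac{x_1}{q}
\ \in\ R_{n+1}\otimes_kB .
\]
Clearly $\mu(h)=0$, so $h\in I_{n+1}$. In $\mu(\partial h)$ the two terms
involving $\partial\theta$ cancel, leaving $\mu(\partial h)=\theta x_2/q$. This
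element has valuation $v_n(\theta x_2/q)=0+1-1=0$. By \eqref{test},
$h\notin V_nI_n$.
\end{proof}

\section{The critical density property}\label{density}

It remains to check that the hypothesis of Theorem~\ref{main} holds
generically. As in \cite{Ro}, a condition on the points of a variety holds
\emph{generically} if it holds outside some countable union of proper closed
subsets; this notion is intended for uncountable $k$. We represent
automorphisms of $\mb{P}^t$ by invertible matrices.

\begin{proposition}\label{generic}
The orbit $\{\varphi^i(c)\}_{i\in\mb{Z}}$ is critically dense in each of the
following cases.
\begin{enumerate}
\item $\varphi=\diag(1,p_1,\dots,p_t)$ with $p_1,\dots,p_t$ algebraically
independent over the prime field, and no coordinate of $c$ is zero.
\item The pair $(\varphi,c)$ is generic; or $c$ is arbitrary and $\varphi$ is
generic; or $\varphi$ is generic and $c$ is then chosen generically.
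\end{enumerate}
\end{proposition}

\begin{proof}
Given $d\geq1$, let $m_1,\dots,m_M$ be the monomials of degree $d$ in $U$. For
integers $n_1<\dots<n_M$, consider
\[
\Delta(\varphi,c)=\det\big(m_a(\varphi^{n_b}c)\big)_{1\leq a,b\leq M}.
\]
There are countably many such determinants, and the vanishing of each is a
closed condition on $(\varphi,c)$. If none of them vanishes, then a nonzero
form of degree $d$ vanishes at $\varphi^n(c)$ for fewer than $M$ integers $n$.
In that case the orbit is infinite and critically dense.

For $\varphi=\diag(1,p_1,\dots,p_t)$ we have
\[
\Delta(\varphi,c)=\det(q_a^{n_b})\prod_am_a(c),\qquad
q_a=m_a(1,p_1,\dots,p_t).
\]
Regard the $p_i$ as indeterminates, order Laurent monomials in them
lexicographically, and number the $m_a$ so that $q_1<\dots<q_M$. If a
permutation $\pi$ has $\pi(a)>\pi(a')$ for some $a<a'$, then exchanging these
two values multiplies $\prod_sq_s^{n_{\pi(s)}}$ by
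$(q_{a'}/q_a)^{n_{\pi(a)}-n_{\pi(a')}}>1$. So the diagonal term of
$\det(q_a^{n_b})$ is strictly larger than all the others, and this determinant
is a nonzero Laurent polynomial over the prime field. This proves (1).

Since $k$ is infinite, it also shows that for $e=(1:\dots:1)$ none of the
functions $\Delta(-,e)$ vanishes identically. This gives the first case of (2),
and also the second, because any point equals $e$ in suitable coordinates.
Finally, for generic $\varphi$ all the $\Delta(\varphi,e)$ are nonzero. Then
none of the functions $\Delta(\varphi,-)$ vanishes identically, which gives the
third case.
\end{proof}

Theorem~\ref{noeth}, Lemma~\ref{pid}, Theorem~\ref{not strong} and
Proposition~\ref{generic} together prove Theorem~\ref{main}.

\end{document}
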